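# Inflow of dark energy into the vicinity of compact objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lower limits on the effective sound speed $c_s$ of dark energy have been drawn from stars and black holes by assuming that the dark energy around them is static or stationary. We drop this assumption and bound the mass delivered in a finite time by nonlinear flows, shocks included. An upper bound shows that a neutron star captures over nine orders of magnitude less dark energy than the best published limit, $c_s^2\gtrsim10^{-2}$, requires. Neither that limit nor the white dwarf one therefore follows from the data. A lower bound shows that a black hole is fed by its whole host if the circular velocity there exceeds about $\sqrt2\,c_s$. For a spherical model of M87 and the Virgo cluster it gives $c_s>1.0\cdot10^{-3}$ when $1+w\gtrsim0.04$. This is 230 times the earlier black hole limit and 5 times the Solar System limit.

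## 1. Introduction

Recent observations allow the dark energy which accelerates the Universe to be dynamical, but say little about its effective sound speed $c_s$. A fit of one particular k-essence model disfavors $c_s^2\le10^{-3}$ [1]. A general fluid analysis including DESI DR2, however, finds $\log_{10}c_s^2=-3.1^{+2.3}_{-2.8}$ and an acceptable fit even for $c_s=0$ [2].

Tsizh, Novosyadlyj and Kulinich [3] proposed to use compact objects instead. With the solutions of [4] they obtained $c_s>2\cdot10^{-4}$ from the hidden mass in the Solar System and $c_s>4.3\cdot10^{-6}$ from the black hole of the Milky Way. Smerechynskyi, Tsizh and Novosyadlyj extended the static argument to white dwarfs, obtaining $c_s^2\gtrsim10^{-4}$ [5], and to neutron stars, obtaining $c_s^2\gtrsim10^{-2}$ [6]. The last is the strongest published limit known to us.

The stellar limits presuppose that the static distribution has had time to form. The black hole limit neglects the gravity of the host galaxy. In this work we derive two inequalities for time-dependent flows which address these points. The first shows that the stellar limits rest on configurations that are not reached. The second gives a new limit, stronger than the one that remains.

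## 2. Dark energy flows in the gravitational fields of compact objects

We use the model of [3–6], with the speed of light set to 1:

$$p=c_s^2\rho-(c_s^2-w_\infty)\rho_\infty .\tag{1}$$

Here $c_s$ is constant and $\rho_\infty$, $w_\infty$ are the background density and equation of state parameter. Let $h=\rho+p$, so that $h_\infty=(1+w_\infty)\rho_\infty$. We consider quintessence, $h>0$.

The energy-momentum tensor is the sum of a cosmological constant and a fluid with density $h/(1+c_s^2)$ and pressure $c_s^2h/(1+c_s^2)$. By the mass of dark energy we mean the mass of this fluid. We need its equations only where the field is weak and $u^2,c_s^2\ll1$:

$$\partial_th+\nabla\cdot(h\mathbf u)=0,\qquad \partial_t(h\mathbf u)+\nabla\cdot(h\,\mathbf u\otimes\mathbf u)+c_s^2\nabla h=-h\nabla\Phi .\tag{2}$$

The potential $\Phi$ may depend on time. It includes the cosmological constant and the self-gravity of the fluid. The flow is piecewise smooth, with mass and momentum conserved across shocks, and need not be spherical.

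Let $u$ and $\mathbf u_\perp$ be the radial and tangential velocities, and let $\langle\cdot\rangle$ be the $h$-weighted mean over the sphere of radius $r$. Define

$$\mu=r^2\!\oint h\,d\Omega,\quad J=-\mu\langle u\rangle,\quad \Pi=\mu\left(\langle u^2\rangle+c_s^2\right),\quad g=\left\langle\partial_r\Phi-\frac{u_\perp^2}{r}\right\rangle .\tag{3}$$

Thus $J$ is the inward mass flux, $\Pi$ the radial momentum flux and $g$ the net inward acceleration. Integrating the continuity equation and the radial component of the momentum equation over a sphere gives

$$\partial_t\mu=\partial_rJ,\qquad -\partial_tJ+\partial_r\Pi=\mu\left(\frac{2c_s^2}{r}-g\right).\tag{4}$$

Since $\langle u^2\rangle\ge\langle u\rangle^2$, we also have

$$\Pi\ge\mu\left(\langle u\rangle^2+c_s^2\right)\ge2c_s|J| .\tag{5}$$

We do not solve (4), but estimate weighted moments of it. This is the idea of the virial theorem and of Sideris's work on compressible flows [7]. For weights $\psi(t,r)$ and $\theta(t,r)$, equations (4) give $\partial_t(\mu\theta-J\psi)+\partial_r(\Pi\psi-J\theta)=S$, where

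$$S=\Pi\,\partial_r\psi-J(\partial_t\psi+\partial_r\theta)+\mu\left[\partial_t\theta+\left(\frac{2c_s^2}{r}-g\right)\psi\right].\tag{6}$$

Take a shell with fixed inner radius $r_1$ and outer radius $R(t)$. The moment $Q=\int_{r_1}^{R}(\mu\theta-J\psi)\,dr$ then obeys

$$\dot Q=\int_{r_1}^{R}S\,dr+\big[\Pi\psi-J\theta\big]_{r_1}-\big[\Pi\psi-J\theta-\dot R(\mu\theta-J\psi)\big]_{R}.\tag{7}$$

We write $m(t)=\int_0^tJ(t',r_1)\,dt'$ for the mass delivered to the central object. Two choices of weights bound it from above and from below.

### 2.1. Capture of dark energy by a star

The static solution of [3, 4] has $h=h_\infty\,g_{00}^{-(1+c_s^2)/2c_s^2}$, which is very large inside a star when $c_s$ is small. This mass must come from outside. For stationary spherical flows the supply cannot exceed Bondi's rate [8]. We need a bound which does not rely on stationarity.

Take fixed radii $r_1=\ell<R\le c_sT/20$ and an ambient density $h_a$. For $0\le t\le2T$ we assume:

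- **(A1)** In the shell, $g\le c_s^2\ell/r^2$ and $\langle u^2\rangle\le c_s^2\ell/r$.
- **(A2)** $\mu\le4\pi r^2h_a$ on the outer sphere at all times, and throughout the shell at $t=0$.
- **(A3)** $m(t)\ge-\frac{4\pi}{3}h_a\ell^3$. This holds if the inner ball starts with at most the ambient density, since it cannot lose more than it contains.

For a star of mass $M$ and $\ell=2GM/c_s^2$, condition (A1) says that the r.m.s. radial velocity does not exceed the escape velocity. The structure of the star and the strong field inside $\ell$ play no role.

Put

$$s=(2T-t)^2,\qquad \phi=\frac1{r+3\ell}-\frac1{R+3\ell},\qquad \psi=\frac{s}{(r+3\ell)^2},\qquad \theta=\dot s\,\phi .$$

Then $\partial_t\psi+\partial_r\theta=0$ and $\partial_t\theta=2\phi\ge0$. By (A1),

$$S\ge\mu c_s^2\psi\left[-\frac{2(r+\ell)}{r(r+3\ell)}+\frac{2r-\ell}{r^2}\right]=\mu c_s^2\psi\,\frac{3\ell(r-\ell)}{r^2(r+3\ell)}\ge0 .$$

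We integrate (7) over $0\le t\le2T$. Here $Q(2T)=0$ and $\theta(t,R)=0$, and integration by parts gives $-\int J(t,\ell)\,\dot s\,dt=2\int m\,dt$. Hence

$$\int_0^{2T}\frac{s\,\Pi(t,\ell)}{16\ell^2}\,dt\le\int_0^{2T}\frac{s\,\Pi(t,R)}{(R+3\ell)^2}\,dt-Q(0)-2\phi(\ell)\int_0^{2T}m\,dt .\tag{8}$$

By (A1) and (A2), $\Pi(t,R)\le4\pi h_ac_s^2R(R+\ell)$. The first term on the right is therefore at most $4\pi h_ac_s^2\cdot8T^3/3$.

For the second term we use $\phi\le1/r$ and $|J|\le c_s\mu$, which follows from (A1):

$$-Q(0)=\int_\ell^R\left[4T\mu\phi+\frac{4T^2J}{(r+3\ell)^2}\right]dr\le4\pi h_a\left[2T(R^2-\ell^2)+4T^2c_sR\right].$$

By (A3) and $\phi(\ell)\le1/(4\ell)$, the third term is at most $4\pi h_aT\ell^2/3$.

Since $R\le c_sT/20$, the three terms add up to at most

$$4\pi h_ac_s^2T^3\left(\frac83+\frac1{200}+\frac15\right)<12\pi h_ac_s^2T^3 .$$

On the left of (8) we keep only $t\le T$, where $s\ge T^2$, and use (5). The result is

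$$\boxed{\,m(T)\le\int_0^T|J(t,\ell)|\,dt\le96\pi\,h_ac_s\ell^2\,T\,}\tag{9}$$

The bound does not depend on $R$, so the ambient density needs to be known only far from the star. For $\ell=2GM/c_s^2$ it is 86 times the mass delivered at Bondi's rate $\pi e^{3/2}h_aG^2M^2/c_s^3$. It also holds for phantom dark energy, with $h$ replaced by $|h|$.

### 2.2. Non-stationary accretion onto a black hole

Babichev et al. [9] found the stationary accretion rate of dark energy onto an isolated black hole, and this is the rate used in [3]. A host can raise the stationary rate greatly. This was shown for isothermal gas in galaxies by Ciotti and Pellegrini [10], and for cosmological fluids in globular clusters by Pepe et al. [11].

The idea that a fluid with too little pressure overfeeds black holes appears for dark matter in [11, 12]. Sawicki et al. [13] applied it to an irrotational subcomponent, for which the order-of-magnitude criterion for collapse is $c_s^2\lesssim|\Phi|$ (see also [14]). Here we obtain an explicit lower bound on the mass accreted in a finite time. It remains valid down to $c_s=0$, where no stationary state can be reached.

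Take radii $r_1<R_0<R_*$. During the time $T$ defined below we assume:

- **(B1)** The sphere $r_1$ absorbs the fluid: $\Pi\le VJ$ there, for a constant $V>0$. If the fluid crosses it inward with speeds between $c_s$ and $v_1$, this holds with $V=v_1+c_s^2/v_1$.
- **(B2)** There are a constant $a>0$ and a continuous, piecewise smooth, non-increasing function $\psi(r)\ge1$ such that

$$g\psi-c_s^2\left(\psi'+\frac{2\psi}{r}\right)\ge a\qquad\text{for }r_1\le r\le R_* .\tag{10}$$

For $\psi=1$ and radial flow, (10) says that the squared circular velocity is at least $2c_s^2+ar$. A non-constant $\psi$ bridges intervals where it is smaller.

Let $K=\psi(r_1)$ and $F(r)=\int_{r_1}^r\psi\,dr'$, and define

$$U=\sqrt{2a\,[F(R_*)-F(R_0)]},\qquad W=U+2c_s,\qquad T=\frac{U+\sqrt{2aF(R_*)}}{a}.\tag{11}$$

We choose the outer sphere and the second weight by

$$F(R(t))=F(R_0)+Ut-\tfrac12at^2,\qquad \theta=at-W .$$

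The sphere starts at $R_0$, turns around at $R_*$ and reaches $r_1$ at time $T$. Hence $Q(T)=0$. We now estimate the three terms of (7).

In the interior, $\psi'\le0$ and $\Pi\ge c_s^2\mu$. Together with (10) this gives

$$S\le\mu\left[c_s^2\psi'+a+\left(\frac{2c_s^2}{r}-g\right)\psi\right]\le0 .$$

On the outer sphere $\psi\dot R=U-at$, so $\theta=-\psi\dot R-2c_s$. Let $y=\langle u\rangle-\dot R$. By (5) and $\psi\ge1$,

$$\Pi\psi-J\theta-\dot R(\mu\theta-J\psi)\ge\mu\left(\psi y^2-2c_sy+\psi c_s^2\right)\ge\mu(y-c_s)^2\ge0 .$$

On the inner sphere, (B1) gives $J\ge0$ and $\Pi\psi-J\theta\le(KV+W)J$.

Thus $\dot Q\le(KV+W)\,\dot m$. Integrating over $0\le t\le T$ we obtain

$$\boxed{\,m(T)\ge\frac1{KV+W}\int_{r_1}^{R_0}\mu\,\big(W-\psi\langle u\rangle\big)\Big|_{t=0}dr\,}\tag{12}$$

The scale of this bound is set by the dark energy contained in the whole host. Waves and shocks, however strong, cannot bring the accreted mass below it.

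## 3. Constraints on the effective sound speed

We normalize densities to the value used in [3],

$$h_0=1.2\cdot10^{-27}\ {\rm kg\,m^{-3}}=1.77\cdot10^{10}\,M_\odot\,{\rm Mpc^{-3}} .$$

It corresponds to $w_\infty=-0.8$ and $\rho_\infty=6\cdot10^{-27}\ {\rm kg\,m^{-3}}$.

### 3.1. Hidden mass in the Sun, white dwarfs and neutron stars

As in [3, 5, 6], the star is at rest in the ambient dark energy. We take $\ell=2GM/c_s^2$ and allow the whole age of the Universe, $T=4.2\cdot10^{17}$ s. For $c_s\le0.1$ the shell lies beyond 100 gravitational radii, where (2) is accurate at the per cent level. Inequality (9) becomes

$$m\le2.0\cdot10^{-22}\,M_\odot\left(\frac{M}{M_\odot}\right)^2\frac{h_a}{h_0}\,c_s^{-3}.\tag{13}$$

The table evaluates this at each published limit, with the ambient density adopted in the corresponding paper and $w_\infty=-0.8$.

| Object | $M/M_\odot$ | Published limit on $c_s$ | $h_a$, kg m$^{-3}$ | Upper bound on $m/M_\odot$ |
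|---|---|---|---|---|
| Sun [3] | 1 | $2\cdot10^{-4}$ | $1.2\cdot10^{-27}$ | $2.5\cdot10^{-11}$ |
| White dwarf [5] | 1.4 | $10^{-2}$ | $2\cdot10^{-27}$ | $7\cdot10^{-16}$ |
| Neutron star [6] | 2.3 | $10^{-1}$ | $2\cdot10^{-21}$ | $2\cdot10^{-12}$ |

The Solar System argument needs $5\cdot10^{-9}M_\odot$. The white dwarf argument needs enough dark energy to change the equilibrium of the star. The neutron star models of [6] lose equilibrium when they contain of order $10^{-2}M_\odot$ of it. None of these amounts is supplied. The absence of a static solution thus means only that the star keeps accreting at a negligible rate.

For compact stars this conclusion has a wide margin. Allowing radial velocities of $k$ times the escape velocity multiplies $\ell$ by $k^2$ and (13) by $k^4$, so the neutron star would need $k>250$. One may also take $h_a=10^{-20}\ {\rm kg\,m^{-3}}$, which exceeds the total mass density of the solar neighborhood. Even then (13) gives $m<10^{-5}M_\odot$ for all $c_s\ge10^{-3}$ and $M\le2.3M_\odot$.

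### 3.2. Supermassive black hole in the center of M87

The black hole in M87 has mass $(6.5\pm0.7)\cdot10^9M_\odot$ [15]. For its host we use McLaughlin's spherical model of M87 and the Virgo cluster, fitted out to 2 Mpc [16]:

$$M_*(r)=8.10\cdot10^{11}M_\odot\left(\frac{r}{r+5.1}\right)^{1.67},\qquad M_{dm}(r)=7.06\cdot10^{14}M_\odot\left[\ln(1+x)-\frac{x}{1+x}\right],$$

where $r$ is in kpc and $x=r/560$. For the last 4.1 Gyr we assume:

1. The flow is radial, as in [3], and the enclosed mass of the host is at least that of the model. We relax both conditions below.
2. The black hole has at least half its present mass. Within $2\sigma$, it can then have gained at most $4.7\cdot10^9M_\odot$.
3. At $r_1=20$ pc the inflow is supersonic and no faster than the escape velocity.
4. Initially $h\ge h_\infty$ and $u\le Hr$ with $H=90\ {\rm km\,s^{-1}Mpc^{-1}}$. No earlier accumulation is needed, and the fluid may still be in the Hubble flow.

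Suppose that $c_s\le300$ km/s. The sonic radius of the black hole, $GM/2c_s^2$, is then at least 77 pc, so $r_1$ lies well inside it. The depth of the host potential is $\Phi_0=6.44\cdot10^6\ {\rm km^2s^{-2}}$, and the black hole adds $1.40\cdot10^6\ {\rm km^2s^{-2}}$ at $r_1$. The escape velocity is 3960 km/s, so (B1) holds with $V=4000$ km/s.

The repulsion of the cosmological constant is less than $H_0^2r$, with $H_0=70\ {\rm km\,s^{-1}Mpc^{-1}}$. We choose $a=400\ {\rm km^2s^{-2}kpc^{-1}}$. Then $rg-ar\ge D(r)$, where

$$D(r)=\frac{G}{r}\left[3.25\cdot10^9M_\odot+M_*(r)+M_{dm}(r)\right]-H_0^2r^2-ar .$$

Its values in units of $10^5\ {\rm km^2s^{-2}}$, rounded down, are:

| $r$, kpc | 0.02 | 0.1 | 0.26 | 1 | 3 | 20 | 50 | 300 | 2000 |
|---|---|---|---|---|---|---|---|---|---|
| $D$ | 7.1 | 1.87 | 1.40 | 1.88 | 2.39 | 2.04 | 2.55 | 7.0 | 3.0 |

The only interior minima are those near 0.26 and 20 kpc. Hence $D\ge1.35\cdot10^5\ {\rm km^2s^{-2}}$ between 0.1 and 1 kpc, and $D\ge1.8\cdot10^5\ {\rm km^2s^{-2}}$ at all other radii up to $R_*=2$ Mpc.

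Write $q=-r\psi'/\psi$. Since $\psi\ge1$, condition (10) follows from $D\ge(2-q)c_s^2$. There are two cases.

- For $c_s\le250$ km/s we take $\psi=1$, so that $K=1$.
- For $250\le c_s\le300$ km/s we take $q=1/2$ between 0.1 and 1 kpc and $q=0$ elsewhere, with $\psi(R_*)=1$. Then $K=\sqrt{10}$.

With $R_0=1.8$ Mpc, (11) gives $U=400$ km/s and $T=4.1$ Gyr in both cases. Initially $\psi u\le HR_0=162$ km/s, and the shell contains at least $4.3\cdot10^{11}M_\odot\,h_\infty/h_0$. With velocities in km/s, (12) gives

$$m\ge4.3\cdot10^{11}M_\odot\,\frac{h_\infty}{h_0}\cdot\frac{238+2c_s}{4000K+400+2c_s}.$$

The last fraction increases with $c_s$. It is at least $238/4400$ in the first case and $738/13550$ in the second. Both exceed 0.054, so for every $c_s$ from 0 to 300 km/s

$$m\ge2.3\cdot10^{10}\,M_\odot\,\frac{h_\infty}{h_0}.\tag{14}$$

For $h_\infty=h_0$ this is 3.5 times the entire mass of the black hole. Comparing (14) with the allowed gain of $4.7\cdot10^9M_\odot$, we obtain

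$$\boxed{\,c_s>1.0\cdot10^{-3}\quad\text{if}\quad(1+w_\infty)\rho_\infty\ge2.5\cdot10^{-28}\ {\rm kg\,m^{-3}}\,}\tag{15}$$

The condition on the density corresponds to $1+w_\infty\gtrsim0.04$.

The inputs can be weakened considerably. For $h_\infty=h_0$ the exclusion survives up to $V=2\cdot10^4$ km/s, five times the escape velocity. Suppose next that $g$ is only a fraction $\lambda$ of the model value, because the cluster was lighter or because tangential motions give support. Then (10) holds with $a\to\lambda a$ and $c_s\to\sqrt\lambda\,c_s$. For $\lambda=1/2$ we have $U=283$ km/s and $T=5.8$ Gyr, and we take $H=100\ {\rm km\,s^{-1}Mpc^{-1}}$. The same calculation gives $m\ge1.0\cdot10^{10}M_\odot$ for $h_\infty=h_0$, and so $c_s>7\cdot10^{-4}$.

Finally, we check how much is lost by giving up stationarity. In a stationary radial flow, Bernoulli's integral gives $h=h_\infty\exp[-(\Phi+u^2/2)/c_s^2]$. We evaluate the flux at $r=GM/2c_s^2$ and use $|u|e^{-u^2/2c_s^2}\le c_se^{-1/2}$ (cf. [10]):

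$$\dot m\le\pi e^{3/2}\,h_\infty\frac{G^2M^2}{c_s^3}\,e^{\Phi_0/c_s^2}.\tag{16}$$

For $\Phi_0=0$ this is the small-$c_s$ form of the rate used in [3]. For M87, with $h_\infty=h_0$ and $c_s\ge2.5\cdot10^{-3}$, it yields at most about $6\cdot10^8M_\odot$ in the age of the Universe, which is below the error of the measured mass. So (15) is within a factor of 2.5 of the best limit that stationary accretion in this mass model could give.

## 4. Conclusions

We have derived an upper bound (9) and a lower bound (12) on the mass of dark energy delivered to a compact object by a time-dependent flow.

The upper bound shows that the static distributions used for the Sun, white dwarfs and neutron stars do not form within the age of the Universe at the published limiting values of $c_s$. The white dwarf and neutron star limits are numerically higher than ours, but they cannot be inferred from these stars.

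The lower bound, applied to M87, gives $c_s>1.0\cdot10^{-3}$. In terms of $c_s^2$ this improves the black hole limit of [3] by a factor of $5\cdot10^4$ and its Solar System limit by a factor of 25. To our knowledge it is the strongest limit from compact objects which respects the finite supply of dark energy.

The limit is conditional on the equation of state (1) and on the assumptions of Section 3.2, and is not a statistical confidence limit. It does not cover phantom dark energy or $w_\infty$ very close to $-1$. Its main remaining uncertainty is the tangential support of the flow in a real, non-spherical cluster, which enters through $g$ and which we have not calculated.
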